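\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[margin=1.0in]{geometry}

\newcommand{\pt}{p_{\scriptscriptstyle T}}
\newcommand{\mt}{m_t}
\newcommand{\hs}{\hat s}
\newcommand{\htt}{\hat t}
\newcommand{\hu}{\hat u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\bf Gluon Fusion Production at NLO:\\[2mm]
a Convergent Forward Expansion\\[2mm] for the Entire Phase Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fast analytic evaluations of the two-loop QCD corrections to $gg\to HH$ and
$gg\to ZH$ join a forward expansion to a Pad\'e-improved high-energy
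expansion, and their accuracy is assessed numerically. We prove that the
forward expansion is sufficient by itself. At fixed partonic energy, with at
most finitely many energies excepted, the one- and two-loop box form factors
are analytic in the complex $\pt^2$ plane cut along $\pt^2\le-\Lambda^2$, where
$\Lambda>2\mt$ is given explicitly. This holds with the exact dependence on all
masses and includes the non-planar diagrams. A change of variable then turns
the $\pt$ expansion into a series that converges geometrically, at a known
rate, for every physical $\pt$. We also prove that the expansion in the
external masses converges at all angles. The single-scale forward coefficients
therefore determine the virtual corrections to arbitrary accuracy, with no
high-energy input and no switching point.
\end{abstract}

\section{Introduction}
\label{sec1}
Higgs pair production gives the most direct access to the Higgs self-coupling
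at the LHC, and $gg\to ZH$ is a leading source of uncertainty in associated
production. Both processes are mediated by a top-quark loop and receive large
QCD corrections. At next-to-leading order (NLO) the hardest ingredient is the
set of two-loop box diagrams, which depend on $\hs$, $\htt$, the top mass $\mt$
and the masses of the produced bosons.

These diagrams have been integrated numerically~\cite{numerical}, at a high
computational cost. Faster evaluations rely on expansions:
\begin{enumerate}
\item[i)] The expansion in the external masses~\cite{smallmass} leaves
four-point integrals that still depend on $\hs$, $\htt$ and $\mt$.
\item[ii)] The forward expansion, in the transverse momentum
$\pt$~\cite{ptHH,ptZH} or in $\htt$~\cite{DMSS}, leaves functions of
$\hs/\mt^2$ only. It is used for $|\htt|\lesssim4\mt^2$.
\item[iii)] The high-energy (HE) expansion~\cite{HE} applies for
$|\htt|\gtrsim4\mt^2$.
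\end{enumerate}
Bellafronte, Degrassi, Giardino, Gr\"ober and Vitti~\cite{BDGGV} covered the
phase space by joining Pad\'e approximants of ii) and iii) at $|\htt|=4\mt^2$,
and found agreement with numerical results to better than 1\%. The most
accurate versions of this strategy~\cite{DMSS,ZHZZ,ggxy} use forward expansions
up to $\htt^{\,5}$ or $\htt^{\,10}$ and HE expansions up to $\mt^{112}$. For
the electroweak corrections it was recently observed that Pad\'e approximants
of the forward expansion remain accurate well outside its expected disc of
convergence~\cite{EW}, although the HE expansion is still used at large $\pt$.
All these works require two separate calculations, and in all of them the
evidence for convergence is numerical.

In this paper we show that a single expansion converges to the exact two-loop
QCD result for all $\pt$, and we give its rate of convergence. The tool is a
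conformal mapping. This is an old idea, both for angular
distributions~\cite{conformal} and for Feynman diagrams~\cite{FT}. It was
applied to the energy dependence of $gg\to HH$ in ref.~\cite{GMR}, and related
variables are used in ref.~\cite{CNTW} to accelerate series for top-loop
amplitudes with massless legs.

The mapping is guaranteed to work only if there are no singularities at complex
$\htt$ when $\hs$ lies on its physical cut. Proving this is our main task. The
property is known for one-loop boxes with sufficiently light external
particles~\cite{Mandelstam}, and it was verified in ref.~\cite{CHH} for planar
families with massless legs. It is not automatic: general principles give only
ellipses, and only in theories with a mass gap~\cite{LM}, while two-loop
diagrams with complex singularities on the physical sheet do
exist~\cite{acnode}. We know of no earlier proof for the diagrams needed here,
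which have massive legs, massless cuts and non-planar topologies.

Section~\ref{sec2} states the results and constructs the series.
Section~\ref{sec3} sets up the proof and carries it out at LO.
Section~\ref{sec4} treats the two-loop diagrams, and section~\ref{sec5}
contains our conclusions.

\section{Method}
\label{sec2}
Consider $g(p_1)\,g(p_2)\to3(p_3)\,4(p_4)$, where 3 and 4 are neutral
colourless bosons of masses $m_3$ and $m_4$. With incoming momenta,
\begin{equation}
\hs=(p_1+p_2)^2,\quad \htt=(p_1+p_3)^2,\quad \hu=(p_2+p_3)^2,\quad
\pt^2=\frac{\htt\hu-m_3^2m_4^2}{\hs},
\end{equation}
and $\hs+\htt+\hu=m_3^2+m_4^2$. The triangle and double-triangle contributions
are known exactly (see ref.~\cite{BDGGV} and references therein). We discuss
only the boxes, in which 3 and 4 couple to the same top loop.

By a form factor $F$ we mean the LO or NLO box amplitude contracted with a
tensor that is polynomial in the momenta. The known scalar normalisations of
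the projectors are thus kept outside. At NLO the amplitude is renormalised and
infrared subtracted. We take $F$ to be symmetric under
$\htt\leftrightarrow\hu$, an antisymmetric form factor being first divided by
$\htt-\hu$. At fixed $\hs$ it is then a function of $\pt^2$. We define
\begin{equation}
\Lambda^2=4\mt^2+\frac{(4\mt^2-m_3^2)(4\mt^2-m_4^2)}{\hs},
\end{equation}
so that
\begin{equation}
(4\mt^2-\htt)(4\mt^2-\hu)=\hs\,(\pt^2+\Lambda^2).
\label{eq:WW}
\end{equation}

\begin{theorem}
\label{th1}
Let $0\le m_3^2,m_4^2<2\mt^2$. For all but finitely many $\hs>(m_3+m_4)^2$,
every LO and NLO form factor is analytic in
$\pt^2\in\mathbb C\setminus(-\infty,-\Lambda^2]$.
\end{theorem}

In particular, the Taylor series $F=\sum_jc_j\,(\pt^2)^j$ converges for
$\pt^2<\Lambda^2$. Ref.~\cite{BDGGV} discusses two possible criteria of
validity, $|\htt|\lesssim4\mt^2$ and $\pt^2\lesssim4\mt^2$, and we see that
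the less restrictive one is sufficient. To go beyond it we set
\begin{equation}
w=\frac{\sqrt{1+\pt^2/\Lambda^2}-1}{\sqrt{1+\pt^2/\Lambda^2}+1},
\qquad \pt^2=\frac{4\Lambda^2w}{(1-w)^2}.
\label{eq:w}
\end{equation}
This maps the cut plane onto $|w|<1$ and every physical $\pt$ into $[0,1)$.
Expanding $w^j(1-w)^{-2j}$ we obtain, \emph{for all physical} $\pt$,
\begin{equation}
F=\sum_{n=0}^\infty d_nw^n,\qquad d_0=c_0,\qquad
d_n=\sum_{j=1}^n\binom{n+j-1}{2j-1}(4\Lambda^2)^jc_j .
\label{eq:series}
\end{equation}
The terms up to $w^N$ need only $c_0,\dots,c_N$. If $w<r<1$ and $M(r)$ is the
maximum of $|F|$ on the circle of radius $r$, Cauchy's inequality gives
\begin{equation}
\Big|F-\sum_{n=0}^Nd_nw^n\Big|\le M(r)\,\frac{(w/r)^{N+1}}{1-w/r}.
\label{eq:error}
\end{equation}
Since $r$ can be taken close to 1, the asymptotic rate of convergence is at
least a factor $w$ per order. Table~\ref{tab} lists some values. No method
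based on $c_0,\dots,c_N$, Pad\'e approximants included, has a better rate for
all bounded analytic functions on the cut plane. Indeed, the two functions
$\pm w^{N+1}$ share these coefficients, so any method misses one of them by at
least $w^{N+1}$.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
$\sqrt{\hs}$ [GeV] & largest $\pt$ [GeV] & $\Lambda$ [GeV] & $w$ &
$-1/\log_{10}w$\\
\midrule
500 & 217 & 404 & 0.06 & 0.8\\
900 & 432 & 365 & 0.22 & 1.5\\
2000 & 992 & 350 & 0.50 & 3.3\\
4000 & 1996 & 347 & 0.71 & 6.7\\
\bottomrule
\end{tabular}
\caption{Eq.~\eqref{eq:w} for $gg\to HH$ at the least favourable angle,
$90^\circ$, with $\mt=173$~GeV and $m_H=125$~GeV. The last column is the
asymptotic number of orders that suffices to gain one decimal digit.}
\label{tab}
\end{table}

The $c_j$ above are exact in $m_3$ and $m_4$, whereas in practice these masses
are expanded too. To control this step we replace $m_i^2\to x\,m_i^2$
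$(i=3,4)$ at fixed $\hs$ and $\htt-\hu$, and write $F=\sum_kx^kF_k$. The $F_k$
are functions of
\begin{equation}
q^2=\frac{\hs^2-(\htt-\hu)^2}{4\hs}
=\pt^2+x\,\frac{m_3^2+m_4^2}{2}-x^2\,\frac{(m_3^2-m_4^2)^2}{4\hs}.
\label{eq:q}
\end{equation}

\begin{theorem}
\label{th2}
Let $m_3,m_4\le\mt$. For all but finitely many $\hs>(m_3+m_4)^2$, at LO and at
NLO, the series $\sum_kx^kF_k$ converges to $F$ at every scattering angle for
\begin{equation}
|x|<R=\frac{2\sin(\pi/5)\,\mt^2}{\max(m_3^2,m_4^2)}.
\end{equation}
Each $F_k$ is analytic in $q^2\in\mathbb C\setminus(-\infty,-\Lambda_0^2]$,
with $\Lambda_0^2=4\mt^2+16\mt^4/\hs$.
\end{theorem}

For $HH$ and $ZH$ production $R\simeq2.25$, so the physical point $x=1$ is well
inside the disc. Let $w_0$ be given by eq.~\eqref{eq:w} with
$\pt^2/\Lambda^2\to q^2/\Lambda_0^2$, and let $d_{kn}$ be the coefficients
\eqref{eq:series} of $F_k$, formed with $\Lambda_0$. For any $1<R'<R$ and
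$w_0<w'<1$ we then have
\begin{equation}
\Big|F-\sum_{k=0}^K\sum_{n=0}^Nd_{kn}w_0^n\Big|\le C\,R'^{-K}+C_K\,w'^{\,N},
\label{eq:double}
\end{equation}
where $C$ is independent of $K$ and $N$, and $C_K$ is independent of $N$. Any
accuracy is reached by choosing first $K$ and then $N$. By eq.~\eqref{eq:q},
$d_{kn}$ is a finite linear combination of the joint Taylor coefficients of $F$
in $(\pt^2,m_3^2,m_4^2)$ of total degree at most $k+n$. These are the
single-scale coefficients produced by the methods of
refs.~\cite{ptHH,ptZH,DMSS}.

\section{Convergence of the expansion at LO}
\label{sec3}
We first reduce both theorems, at one and two loops, to a statement about
absolutely convergent integrals. We then prove this statement at one loop.

\paragraph{Parametric representation.}
Tensor integrals are sums of scalar integrals with raised propagator powers and
shifted dimension, with coefficients polynomial in the momenta~\cite{Tarasov}.
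We make no reduction to master integrals, so no spurious denominators appear.
It is therefore enough to study, for a graph with $n_L$ loops, the projective
integral
\begin{equation}
I=\int\Omega\,\prod_e\alpha_e^{\nu_e-1}\;\cU^{-D/2}\,V^{-\omega},\qquad
V=\frac{\cF}{\cU},\qquad \omega=\sum_e\nu_e-\frac{n_LD}{2}.
\label{eq:I}
\end{equation}
Here $\cU$ is the first Symanzik polynomial and
\begin{equation}
\cF=\mt^2\,T\,\cU-Sf_s-\htt f_t-\hu f_u-m_3^2f_3-m_4^2f_4,\qquad
S=\hs+i\varepsilon .
\end{equation}
$T$ is the sum of the top-quark parameters. Each $f$ is the sum, over the
spanning two-forests of the given channel, of the product of the parameters of
the deleted edges~\cite{Nakanishi}. We refer to $\alpha_e$ as the length of the
edge $e$. The small $\varepsilon>0$ is inserted only in the coefficient of
$f_s$.

Let $W_t=4\mt^2-\htt$ and $W_u=4\mt^2-\hu$, with phases $\theta_t$ and
$\theta_u$. We use two rearrangements,
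\begin{align}
\cF&=P_1+W_tf_t+W_uf_u-Sf_s,\label{eq:P1}\\
\cF&=P_2+(2\mt^2-\htt)f_t+(2\mt^2-\hu)f_u+\sum_{i=3,4}(2\mt^2-m_i^2)f_i-Sf_s .
\label{eq:P2}
\end{align}
The forests in $f=f_t+f_u+f_3+f_4$ are those that separate 3 from 4. By
Kirchhoff's formula $f/\cU$ is the resistance between these two vertices when
the edges have resistances $\alpha_e$. It cannot exceed the resistance of the
top loop alone, which is at most $T/4$. Hence, for real $m_i^2<4\mt^2$,
\[
P_1\ge(4\mt^2-m_3^2)f_3+(4\mt^2-m_4^2)f_4>0 .
\]
Moreover, the two trees of such a forest are joined by at least two top edges,
and restoring either edge gives a spanning tree. Each monomial of $f$ thus
occurs at least twice in $T\cU$, and $P_2=\mt^2(T\cU-2f)$ has non-negative
coefficients.

\paragraph{Reduction to convergent integrals.}
We keep the gluon exponents at their positive integer values and let $D$ and
the top exponents vary. Let $\cE$ be the interior of the set where
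${\rm Re}\,\omega<0$ and
\begin{equation}
\prod_e\alpha_e^{{\rm Re}\,\nu_e-1}\;\cU^{-{\rm Re}\,D/2}
\Big(\sum_e\alpha_e\Big)^{-{\rm Re}\,\omega}
\label{eq:major}
\end{equation}
is integrable. Since $|\cF|\le{\rm const}\cdot\cU\sum_e\alpha_e$, this function
dominates the integrand, even where $V$ vanishes.

The set $\cE$ is not empty. At one loop it is enough to take $\nu_e>0$ and $D$
large. A two-loop graph consists of three chains of edges, and
\eqref{eq:major} is integrable if all $\nu_e>0$ and the exponents on any two
chains add up to more than $D/2$. If the gluon exponents add up to $\nu_g$,
take $D>3\nu_g$ and let the exponents on each top chain add up to
$D/2-3\nu_g/4$. The conditions are then met, and $\omega=-\nu_g/2$.

At fixed $\hs>0$ we consider two domains:
\begin{itemize}
\item[$\cD_1$:] the masses are real with $0\le m_i^2<2\mt^2$, the sum
$\htt+\hu=m_3^2+m_4^2-\hs$ is fixed, and $\htt,\hu\notin[4\mt^2,\infty)$;
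\item[$\cD_2$:] $\htt,\hu,m_3^2,m_4^2$ vary independently in the sector
$|\arg(2\mt^2-z)|<\pi/5$.
\end{itemize}
In $\cD_1$ the sum $W_t+W_u$ is real and positive. Therefore
\begin{equation}
\theta_t\,\theta_u\le0,\qquad|\theta_t-\theta_u|<\pi .
\label{eq:angles}
\end{equation}

\begin{lemma}
For every one- and two-loop box graph and for exponents in $\cE$, the limit
$\varepsilon\to0$ of $I$ extends analytically from the real points of $\cD_j$
to all of $\cD_j$, for $j=1,2$.
\end{lemma}

To deduce the theorems we use a standard property of parametric integrals,
which follows from resolution of singularities, regularisation of the
integration chain and Thom's isotopy theorem~\cite{Speer,Pham,Euler}. Take an
affine space of kinematic variables that meets the Euclidean region, where
$\cF>0$. It contains an algebraic hypersurface $\cL$, the Landau variety,
independent of the exponents, such that $I$ can be continued along every path
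avoiding $\cL$. The continuation is analytic in the kinematics and meromorphic
in the exponents, with poles on fixed hyperplanes.

We apply this to the spaces $(\hs,\htt)$ and $(\hs,\htt,x)$. By
eq.~\eqref{eq:P1} both have Euclidean points, with $\hs<0$ and
$\htt,\hu<4\mt^2$. The physical integral is a branch of the continuation. It is
reached along the complex line through a Euclidean and a physical point, on
whose non-real part $\cF$ avoids $(-\infty,0]$.

Only finitely many slices $\hs={\rm const}$ are contained in $\cL$. These are
the excepted energies. On any other slice let $\cD$ be the part lying in
$\cD_1$, respectively $\cD_2$. The change of $I$ around a loop in
$\cD\setminus\cL$ is meromorphic in the exponents. By the Lemma it vanishes on
$\cE$, hence identically, so $I$ is single-valued. The same reasoning applies
to the negative Laurent coefficients of $I$ about a smooth point of $\cL$ in
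the slice. The remaining points of $\cL$ have codimension two and are
removable. Thus $I$ is analytic in $\cD$ for all exponents, and so is every
coefficient of its Laurent expansion about integer exponents and $D=4$ (or a
shifted dimension).

Theorem~\ref{th1} follows because, by eq.~\eqref{eq:WW}, the symmetric analytic
functions on $\cD_1$ are the analytic functions of
$\pt^2\notin(-\infty,-\Lambda^2]$.

For Theorem~\ref{th2} note that $\htt=t_0+x(m_3^2+m_4^2)/2$ with
$t_0\in[-\hs,0]$, and likewise for $\hu$. If $|x|<R$, then $\htt$, $\hu$,
$xm_3^2$ and $xm_4^2$ are all closer than $2\mt^2\sin(\pi/5)$ to the half-line
$(-\infty,0]$, so they lie in the sector defining $\cD_2$. This proves the
convergence in $x$. Differentiating eq.~\eqref{eq:I} with respect to $x$ gives
integrals of the same graph with raised $\nu_e$ and $D\to D+2$. Each $F_k$ is
therefore a finite sum of integrals with $m_3=m_4=0$ and polynomial
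coefficients. The result for $\cD_1$ applies to them, with $\pt\to q$ and
$\Lambda\to\Lambda_0$. The excepted energies do not depend on $k$, because
$\cL$ does not depend on the exponents.

\paragraph{Contour rotations.}
We prove the Lemma by rotating integration variables that range over
$(0,\infty)$. A rotated contour is called admissible if
\begin{itemize}
\item[(a)] $\cF$ does not vanish on it and has bounded phase;
\item[(b)] each $\alpha_e$, $\cU$ and the Jacobian have bounded phase, and
their moduli are within constant factors of their unrotated values.
\end{itemize}
The integrand is then still dominated by \eqref{eq:major}. If all intermediate
angles are admissible, Cauchy's theorem in the common scale of the rotated
variables shows that $I$ is unchanged. The arcs at zero and infinity vanish
along suitable sequences of radii, since the majorant is integrable and
independent of the angle.

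We perform the rotation at real kinematics. The rotated integral is then
analytic on any open set where the contour stays admissible. The bounds are
locally uniform in the kinematics and uniform in $\varepsilon$, so Vitali's
theorem allows the limit $\varepsilon\to0$.

Condition (b) will always follow from one remark: if the phases of some numbers
lie in a fixed interval shorter than $\pi$, the modulus of their sum is
comparable to the sum of their moduli. For (a) we mostly use the set
\begin{equation}
\cH=\{z\neq0:\ -\pi<\arg z\le0\},
\end{equation}
which is closed under addition and contains $-S$ and the positive numbers.

\paragraph{The one-loop boxes.}
If $f_s=0$, at one or two loops, no rotation is needed. In $\cD_1$
eqs.~\eqref{eq:P1} and \eqref{eq:angles} show that $\cF\ne0$, with phase
between $\theta_t$ and $\theta_u$. In $\cD_2$ eq.~\eqref{eq:P2} gives
${\rm Re}\,\cF>0$. This covers the box with cyclic order $(3,1,4,2)$.

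Up to $\htt\leftrightarrow\hu$, the other boxes have the order $(3,1,2,4)$. Let
$a_0,a_1,a_2,a_3$ be the lengths of the arcs 43, 31, 12 and 24. Then
$\cF=\Phi(a)$, where
\begin{align}
\Phi(a)={}&\big[\mt^2(a_1+a_3)^2-Sa_1a_3\big]\nonumber\\
&+\big[2\mt^2a_2(a_1+a_3)+(2\mt^2-m_3^2)a_0a_1+(2\mt^2-m_4^2)a_0a_3\big]
\nonumber\\
&+\big[\mt^2(a_0-a_2)^2+W_t\,a_0a_2\big].
\end{align}
Multiply $a_0$ and $a_2$ by $e^{-i\varphi}$, with $0\le\varphi<\pi/2$. The
three brackets are multiplied by $1$, $e^{-i\varphi}$ and $e^{-2i\varphi}$.
All non-zero terms lie in $\cH$ provided that
\begin{equation}
2\varphi-\pi<\theta_t\le2\varphi,\qquad
\varphi-\pi<\arg(2\mt^2-m_i^2)\le\varphi .
\label{eq:cond}
\end{equation}
As long as the $a_j$ are not all zero we then have $\Phi\in\cH$, and
\begin{equation}
V_\Box(a)\equiv\frac{\Phi(a)}{a_0+a_1+a_2+a_3}\ne0,\qquad
-\pi<\arg V_\Box(a)\le\varphi .
\label{eq:Vbox}
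\end{equation}
At real points eq.~\eqref{eq:cond} holds for every $\varphi$. The half-planes
$2\varphi-\pi<\theta_t<2\varphi$, with $0<\varphi<\pi/2$, all contain the real
$\htt<4\mt^2$, so the corresponding continuations agree on their overlaps.
Together they cover $\cD_1$. The choice $\varphi=\pi/4$ covers $\cD_2$. This
proves the Lemma, and both theorems, at LO.

\section{Convergence of the expansion at NLO}
\label{sec4}
A two-loop box consists of a top loop and a gluon line joining two of its
points, $v$ and $v'$. These points are connected by two top chains and one
gluon chain. Legs 3 and 4 lie on the top chains, while legs 1 and 2 can lie on
any chain. If some chain carries no leg the graph is planar. Otherwise exactly
one chain carries two legs, and there are three non-planar cases:
\begin{center}
\begin{tabular}{cccc}
\toprule
 & top chain & top chain & gluon chain\\
\midrule
N1 & $v,3,4,v'$ & $v,1,v'$ & $v,2,v'$\\
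N2 & $v,1,3,v'$ & $v,4,v'$ & $v,2,v'$\\
N3 & $v,3,v'$ & $v,4,v'$ & $v,1,2,v'$\\
\bottomrule
\end{tabular}
\end{center}
The list is complete up to $v\leftrightarrow v'$, $1\leftrightarrow2$ and
$3\leftrightarrow4$, which preserve the form of $\cD_1$ and $\cD_2$. In graphs
with a four-gluon vertex the edge between 1 and 2 is absent, and the arguments
below apply with its length set to zero.

Call the chains $X,Y,Z$, with total lengths $T_X,T_Y,T_Z$ and masses
$m_X,m_Y,m_Z$, and describe each edge by its fraction of its chain. A
two-forest is obtained by deleting either one edge from each chain, or two
edges from one chain and one from another. Accordingly,
\begin{equation}
V=\sum_{C=X,Y,Z}T_C\,(m_C^2-\mu_C)
-\frac{Q-\mu_X-\mu_Y-\mu_Z}{1/T_X+1/T_Y+1/T_Z}.
\label{eq:chains}
\end{equation}
Here $\mu_C$ is the sum, over pairs of edges of $C$, of the product of their
fractions times the squared momentum entering between them. Similarly, $Q$ is
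the sum, over triples with one edge from each chain, of the product of the
fractions times the squared momentum through that cut. We shall use the
variables
\begin{equation}
T_X=\ell\,(1+k),\quad T_Z=\ell\,(1+1/k),\quad L=T_Y+\ell,\qquad
\cU=\frac{L\,\ell\,(1+k)^2}{k},
\label{eq:k}
\end{equation}
for which $1/T_X+1/T_Z=1/\ell$. The Jacobian is a product of powers of $\ell$,
$k$ and $1+k$.

\paragraph{Planar graphs.}
Let $Z$ carry no leg, and choose $X$ so that one of $X,Z$ is the gluon chain.
Form a one-loop graph from $Y$ and a copy of $X$ with length $\ell$ and mass
$\mt$, and call its function $V_1$. Eq.~\eqref{eq:chains} becomes
\begin{equation}
V=V_1+k\,\ell\,(m_X^2-\mu_X)+\frac{\ell\,m_Z^2}{k}.
\label{eq:planar}
\end{equation}
If legs 1 and 2 are not neighbours in the one-loop graph, then $f_s=0$ and we
are done. Otherwise $V_1=V_\Box(a)$. We take $k$ and the edge lengths of the
one-loop graph as variables, and rotate all edges in the arcs $a_0$ and $a_2$
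as at LO, assuming eq.~\eqref{eq:cond}. It remains to choose a ray for $k$.

If $Z$ is the gluon chain, eq.~\eqref{eq:planar} reads
$V=V_\Box(a)+kV_\Box(b)$, where $b_j$ is the part of $a_j$ that belongs to $X$.
Both functions obey eq.~\eqref{eq:Vbox}, so
$\Delta=\arg V_\Box(a)-\arg V_\Box(b)$ satisfies $|\Delta|<3\pi/2$. On the ray
$\arg k=\Delta/2$ the phases of the two terms differ by less than $3\pi/4$, and
$V\neq0$.

If $X$ is the gluon chain, then
\begin{equation}
V=V_\Box(a)+\mt^2\,\frac{\ell}{k}-S\,\ell_1\ell_2\,\frac{k}{\ell}.
\end{equation}
The last term is present only when both gluons lie on $X$. In that case
$\ell_1$ and $\ell_2$ are the outer edges of the copy of $X$, which belong to
$a_1$ and $a_3$ and are not rotated. On the ray $\arg k=\arg\ell+\varphi$ the
last two terms have phases $-\varphi$ and $\varphi-\pi+\arg S$. By
eq.~\eqref{eq:Vbox} the three phases span less than $\pi$, and again $V\ne0$.

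In both cases $|\arg k|<3\pi/4$, so (b) holds. The ray can be held fixed under
small changes of the other variables, so the $k$ integral is analytic in them.
At $\varphi=0$ and real kinematics it equals the integral over positive $k$. In
the first case this is because $|\Delta|<\pi$ there, and in the second the ray
is already real. The LO argument now applies unchanged, for both $\cD_1$ and
$\cD_2$.

\paragraph{The graph N1 in $\cD_1$.}
Let $Y$ be the chain $v,3,4,v'$, with edges $e_1,a_0,e_2$, and let $X$ be the
other top chain. Let $y_i$ be the fraction of its chain between $v$ and gluon
$i$, and $\bar y_i=1-y_i$. Define
\begin{equation}
\gamma_1=\ell y_1y_2,\quad\gamma_2=\ell\bar y_1\bar y_2,\quad
\beta_t=\ell\bar y_1y_2,\quad\beta_u=\ell y_1\bar y_2,\quad E_i=e_i+\gamma_i .
\end{equation}
Since $\mu_X=\mu_Z=0$, eq.~\eqref{eq:chains} gives
\begin{align}
LV={}&\mt^2L^2+\mt^2k\ell L-S(e_1e_2+e_1\gamma_2+e_2\gamma_1)\nonumber\\
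&-a_0\,(m_3^2E_1+m_4^2E_2+\htt\beta_t+\hu\beta_u).
\end{align}
All three channels are present. We separate $\htt$ from $\hu$ by splitting the
integral at $y_1=y_2$. It suffices to treat $y_2>y_1$, because the other half
has the same form with $\htt\leftrightarrow\hu$.

We replace $(\ell,y_1,y_2)$ by $\gamma_1$, $\gamma_2$ and
$\delta=\beta_t-\beta_u$, which range independently over $(0,\infty)$. From
$\beta_t\beta_u=\gamma_1\gamma_2$ we find
\begin{equation}
\sigma\equiv\beta_t+\beta_u=\sqrt{\delta^2+4\gamma_1\gamma_2},\quad
\beta_t=\frac{\sigma+\delta}{2},\quad
\beta_u=\frac{\gamma_1\gamma_2}{\beta_t},\quad
\ell=\gamma_1+\gamma_2+\sigma,
\end{equation}
and the Jacobian is $1/(\ell\sigma)$. With $E=E_1+E_2$ we have
$L=E+a_0+\sigma$. Using $\sigma=\delta+2\beta_u$,
\begin{align}
LV={}&\big[\mt^2(E^2+4\gamma_1\gamma_2)-S(e_1e_2+e_1\gamma_2+e_2\gamma_1)\big]
\nonumber\\
&+a_0\big[(2\mt^2-m_3^2)E_1+(2\mt^2-m_4^2)E_2\big]
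+\big[\mt^2(a_0-\delta)^2+W_t\,a_0\delta\big]\nonumber\\
&+2\mt^2E\sigma+(4\mt^2-\htt-\hu)\,a_0\beta_u+\mt^2k\ell L .
\label{eq:N1}
\end{align}
Now multiply $a_0$ and $\delta$ by $e^{-i\varphi}$, with $0\le\varphi<\pi/2$.
The first two lines behave exactly as at LO. The phases of $\sigma$, $\beta_t$,
$\ell$ and $L$ lie in $[-\varphi,0]$, and that of $\beta_u$ in $[0,\varphi]$.
In $\cD_1$ the coefficient $4\mt^2-\htt-\hu$ is real and positive, so the terms
of the third line have phases in $[-2\varphi,0]$. Hence $LV\in\cH$ under
condition \eqref{eq:cond}.

Condition (b) holds because, up to factors depending on the real variable $k$,
the edges of $X$ and $Z$ are $\gamma_i+\beta_t$ and $\gamma_i+\beta_u$. Varying
$\varphi$ covers $\cD_1$.

\paragraph{The graph N2 in $\cD_1$.}
Here we use that the gluons are massless. Since $p_1^2=0$, the polynomial $\cF$
is affine in the position of leg 1 between its neighbours 3 and $v$. Write the
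lengths of the edges $31$ and $1v$ as $h/(1+r)$ and $hr/(1+r)$. Also, $\cF$ is
affine in the length $g$ of the gluon edge $v2$. Therefore
\begin{equation}
(1+r)\,\cF=G_v+gB_v+r\,(G_3+gB_3),
\label{eq:N2}
\end{equation}
where the subscript is the position of leg 1. In $G$, the value of $\cF$ at
$g=0$, leg 2 sits at $v$. The coefficient $B$ is the one-loop polynomial of the
top loop with leg 2 at $v'$, whose order is $(3,1,4,2)$.
Eq.~\eqref{eq:P1} gives the following information.
\begin{itemize}
\item In $G_v$ legs 1 and 2 coincide, so $f_t=f_u=0$ and $G_v\in\cH$.
\item In $G_3$ and $B_3$ legs 1 and 3 coincide, so $f_s=f_u=0$. Their phases
lie between $0$ and $\theta_t$.
\item Let $B_4$ be the same one-loop polynomial with leg 1 moved on to vertex
4. It has $f_s=f_t=0$, so its phase lies between $0$ and $\theta_u$.
\item $B$ is affine in the position of leg 1 along the whole arc $3,v,4$. Thus
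$B_v$ is a convex combination of $B_3$ and $B_4$, and by eq.~\eqref{eq:angles}
its phase lies between theirs.
\end{itemize}
For ${\rm Im}\,\htt\le0$ we have $\theta_u\le0\le\theta_t$. We substitute
$g=\tau/B_3$ and $r=\rho/W_t$, with $\tau,\rho>0$, and obtain
\begin{equation}
(1+r)\,\cF=G_v+\tau\,\frac{B_v}{B_3}+\rho\,\frac{G_3+\tau}{W_t}.
\end{equation}
For ${\rm Im}\,\htt\ge0$ we have $\theta_t\le0\le\theta_u$. We substitute
$g=\tau/B_4$ and keep $r$ real:
\begin{equation}
(1+r)\,\cF=G_v+\tau\,\frac{B_v}{B_4}+r\,G_3+r\tau\,\frac{B_3}{B_4}.
\end{equation}
In both expressions every term after $G_v$ has its phase in
$[-|\theta_t-\theta_u|,0]$, so the sum lies in $\cH$.

For real $\htt$ the substitutions are positive rescalings and leave $I$
unchanged. For complex $\htt$ they are holomorphic in $\htt$, and they rotate
$g$ and $r$ by angles that stay away from $\pm\pi$ on compact subsets of
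$\cD_1$. Since $\cU=\cU|_{g=0}+gT$ does not depend on $r$, condition (b) holds.
We obtain analytic functions in the two half-planes that are continuous up to
the real interval of $\cD_1$ and agree on it. By Morera's theorem they form one
analytic function on $\cD_1$.

\paragraph{The graph N3 in $\cD_1$.}
Let $g_0$ be the length of the gluon edge between legs 1 and 2. Then
$\cF=G+g_0B$. In $G$ the two legs coincide, so $G\in\cH$ and $G$ does not
depend on $\htt$. The coefficient $B$ is a one-loop polynomial with order
$(3,1,4,2)$, whose phase lies between $\theta_t$ and $\theta_u$. The
substitution $g_0=\tau/B$ gives $\cF=G+\tau\in\cH$ throughout $\cD_1$, and (b)
holds as for N2.

\paragraph{The graphs N1 and N2 in $\cD_2$.}
In these graphs one of the two top arcs from 3 to 4 carries no external gluon.
It has one edge in N1 and two in N2, and it is the only path from 3 to 4 that
avoids legs 1 and 2. Its edges therefore do not occur in $f_s$, while every
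monomial of $f_t,f_u,f_3,f_4$ contains one or two of them.

Rotate these edges by $e^{-i\pi/4}$ and use eq.~\eqref{eq:P2}. The cubic
polynomial $P_2$ has phases in $[-3\pi/4,0]$. The terms with
$f_t,f_u,f_3,f_4$ have phases between $-\pi/2-\pi/5$ and $-\pi/4+\pi/5$, and
$-Sf_s$ is unchanged. Thus $\cF\in\cH$, and at real points the same is true for
all smaller angles. The monomials of $\cU$ have phases in $[-\pi/2,0]$, which
gives (b).

\paragraph{The graph N3 in $\cD_2$.}
Now every top edge occurs in $f_s$, and a change of variables is needed first.
Let $a,b,c,e$ be the lengths of the edges $3v$, $4v$, $3v'$, $4v'$, and
$g_1,g_0,g_2$ those of $v1$, $12$, $2v'$. With $T=a+b+c+e$,
\begin{align}
\cU&=(a+c)(b+e)+(g_0+g_1+g_2)T,\nonumber\\
f_s&=g_1g_2T+g_2ab+g_1ce,\qquad f_t=g_0bc,\qquad f_u=g_0ae,\nonumber\\
f_3&=ac\,(b+e+g_0)+g_1c\,(a+b)+g_2a\,(c+e),\nonumber\\
f_4&=be\,(a+c+g_0)+g_1e\,(a+b)+g_2b\,(c+e).
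\end{align}
Set $g_1=(\xi-1)ab/T$, $g_2=(\eta-1)ce/T$ and $g_0=\beta/T$. Then
\begin{align}
\cU&=\xi\,ab+\eta\,ce+ae+bc+\beta,\nonumber\\
T\cF&=\xi\,ab\,\Psi_1+\eta\,ce\,\Psi_2+(ae+bc)\Psi_3+\beta\,\Psi_4
-S\,abce\,(\xi\eta-1),
\end{align}
where
\begin{align}
\Psi_1&=\mt^2T^2-(a+b)(m_3^2c+m_4^2e),\nonumber\\
\Psi_2&=\mt^2T^2-(c+e)(m_3^2a+m_4^2b),\nonumber\\
\Psi_3&=\mt^2T^2-m_3^2ac-m_4^2be-(m_3^2+m_4^2)\frac{2abce}{ae+bc},\nonumber\\
\Psi_4&=\mt^2T^2-m_3^2ac-m_4^2be-\htt\,bc-\hu\,ae .
\end{align}
Because $4abce\le(ae+bc)^2$, each of these has the form
\begin{equation}
\Psi_j=\mt^2(a+b)^2+(2\mt^2-z_j)(a+b)(c+e)+\mt^2(c+e)^2,
\label{eq:Psi}
\end{equation}
where $z_j$ is a convex combination of $0,\htt,\hu,m_3^2,m_4^2$ whose weights
depend only on $a/b$ and $c/e$.

We split the integral at $\xi=\eta$. By the symmetry $v\leftrightarrow v'$,
$1\leftrightarrow2$ it suffices to treat $\eta>\xi$. There we use the variables
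$\rho=\xi-1/\xi$ and $\tau=\eta-\xi$, which range over $(0,\infty)$. Since
$\xi\eta-1=\xi(\rho+\tau)$,
\begin{equation}
\frac{T\cF}{\xi}=ab\,\Psi_1+ce\,\Psi_2
+\frac{\tau\,ce\,\Psi_2+(ae+bc)\Psi_3+\beta\,\Psi_4}{\xi}
-S\,abce\,(\rho+\tau).
\label{eq:N3}
\end{equation}
On a compact subset of $\cD_2$ we can choose $\varphi<\pi/5$ such that
$|\arg(2\mt^2-z_j)|\le\varphi$ for all $j$. We multiply $c$ and $e$ by
$e^{-i\varphi}$, and $\rho$ and $\tau$ by $e^{2i\varphi}$.

The last term of eq.~\eqref{eq:N3} is invariant. By eq.~\eqref{eq:Psi} each
$\Psi_j$ has its phase in $[-2\varphi,0]$, while
$\xi=\rho/2+\sqrt{1+\rho^2/4}$ has its phase in $[0,2\varphi]$. All other terms
of eq.~\eqref{eq:N3} therefore have phases in $[-5\varphi,0]$, and
$T\cF/\xi\in\cH$. At real points this holds for all smaller angles too.

To check (b), note that the terms of
$\cU/\xi=ab+ce+(\tau ce+ae+bc+\beta)/\xi$ have phases in $[-3\varphi,0]$, and
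that
\[
\xi-1=\frac{\rho\,\xi}{\xi+1},\qquad\eta-1=(\xi-1)+\tau,\qquad
\frac{d\xi}{d\rho}=\frac{\xi}{\sqrt{\rho^2+4}},
\]
where $\xi-1$ has its phase in $[2\varphi,4\varphi]$. This completes the proof
of the Lemma.

\paragraph{Renormalisation.}
The counterterms and the infrared subtraction consist of one-loop boxes,
possibly differentiated with respect to $\mt^2$, times factors that do not
depend on $\htt$, $m_3$ or $m_4$. They are covered by section~\ref{sec3}, which
completes the proof of Theorems~\ref{th1} and \ref{th2} at NLO. A change of the
top-mass scheme adds a multiple of $\partial F^{LO}/\partial\mt^2$. The results
therefore hold in both the on-shell and the $\overline{\rm MS}$ scheme, with
the corresponding value of $\mt$ in $\Lambda$ and $R$.

\section{Conclusion}
\label{sec5}
We have proved that the two-loop QCD box form factors for $gg\to HH$ and
$gg\to ZH$ have no singularity in the $\pt^2$ plane away from the cut that
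starts at the top-pair threshold in the crossed channels. The forward
expansion, rearranged as in eq.~\eqref{eq:series}, then converges to the exact
result at all angles, at the best rate that this domain can guarantee. The
expansion in the external masses converges as well. The merging of two
approximations can thus be replaced by the single, systematically improvable
formula \eqref{eq:double}. The proof does not depend on the numerators, so it
also covers the top-loop boxes of $gg\to ZZ$, $Z\gamma$ and $\gamma\gamma$.

Our results concern convergence, and we have computed no new expansion
coefficients and made no numerical comparison. The constants in
eqs.~\eqref{eq:error} and \eqref{eq:double} are not evaluated. We therefore do
not claim that the few forward orders known today outperform the deep HE
expansions at $\pt$ in the TeV range. We have also not determined the finite
set of excepted energies. We expect that only the threshold $\hs=4\mt^2$ needs
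special care, and in any case a finite set does not affect integrated cross
sections. Finally, the argument uses the list of two-loop topologies and the
vanishing gluon mass, so it does not cover three-loop or electroweak
corrections.

\begin{thebibliography}{99}
\bibitem{numerical} S.~Borowka et al., arXiv:1604.06447; J.~Baglio et al.,
arXiv:1811.05692; L.~Chen et al., arXiv:2011.12325.
\bibitem{smallmass} X.~Xu and L.~L.~Yang, arXiv:1810.12002; G.~Wang, X.~Xu,
Y.~Xu and L.~L.~Yang, arXiv:2107.08206.
\bibitem{ptHH} R.~Bonciani, G.~Degrassi, P.~P.~Giardino and R.~Gr\"ober,
arXiv:1806.11564.
\bibitem{ptZH} L.~Alasfar, G.~Degrassi, P.~P.~Giardino, R.~Gr\"ober and
M.~Vitti, arXiv:2103.06225.
\bibitem{DMSS} J.~Davies, G.~Mishima, K.~Sch\"onwald and M.~Steinhauser,
arXiv:2302.01356.
\bibitem{HE} J.~Davies, G.~Mishima, M.~Steinhauser and D.~Wellmann,
arXiv:1811.05489; J.~Davies, G.~Mishima and M.~Steinhauser, arXiv:2011.12314.
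\bibitem{BDGGV} L.~Bellafronte, G.~Degrassi, P.~P.~Giardino, R.~Gr\"ober and
M.~Vitti, JHEP 07 (2022) 069, arXiv:2202.12157.
\bibitem{ZHZZ} J.~Davies, D.~Grau, K.~Sch\"onwald, M.~Steinhauser, D.~Stremmer
and M.~Vitti, arXiv:2509.07072.
\bibitem{ggxy} J.~Davies, K.~Sch\"onwald, M.~Steinhauser and D.~Stremmer,
arXiv:2506.04323 and arXiv:2603.15762.
\bibitem{EW} J.~Davies, D.~Grau, K.~Sch\"onwald, M.~Steinhauser and
D.~Stremmer, arXiv:2611.21757.
\bibitem{conformal} W.~R.~Frazer, Phys.\ Rev.\ 123 (1961) 2180; R.~E.~Cutkosky
and B.~B.~Deo, Phys.\ Rev.\ 174 (1968) 1859; S.~Ciulli, Nuovo Cim.\ A 61
(1969) 787.
\bibitem{FT} J.~Fleischer and O.~V.~Tarasov, Z.\ Phys.\ C 64 (1994) 413.
\bibitem{GMR} R.~Gr\"ober, A.~Maier and T.~Rauh, arXiv:1709.07799.
\bibitem{CNTW} F.~Coro, C.~Nega, L.~Tancredi and F.~J.~Wagner,
arXiv:2509.15315.
\bibitem{Mandelstam} S.~Mandelstam, Phys.\ Rev.\ 115 (1959) 1741.
\bibitem{CHH} S.~Caron-Huot and J.~M.~Henn, arXiv:1404.2922, section 5.
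\bibitem{LM} H.~Lehmann, Nuovo Cim.\ 10 (1958) 579; A.~Martin, Nuovo Cim.\ A 42
(1966) 930.
\bibitem{acnode} R.~J.~Eden, P.~V.~Landshoff, J.~C.~Polkinghorne and
J.~C.~Taylor, J.\ Math.\ Phys.\ 2 (1961) 656.
\bibitem{Tarasov} O.~V.~Tarasov, Phys.\ Rev.\ D 54 (1996) 6479.
\bibitem{Nakanishi} N.~Nakanishi, \emph{Graph Theory and Feynman Integrals},
Gordon and Breach (1971).
\bibitem{Speer} E.~R.~Speer, \emph{Generalized Feynman Amplitudes}, Princeton
University Press (1969).
\bibitem{Pham} F.~Pham, \emph{Singularities of Integrals}, Springer (2011);
F.~Brown, arXiv:0910.0114, section 5.
\bibitem{Euler} S.-J.~Matsubara-Heo, S.~Mizera and S.~Telen, arXiv:2306.13578;
M.~Helmer and F.~Tellander, arXiv:2505.12458.
\end{thebibliography}

\end{document}
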